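\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\lt}{\mathfrak t}
\newcommand{\lc}{\mathfrak c}
\newcommand{\lu}{\mathfrak u}
\newcommand{\el}{\mathfrak l}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbF}{\mathbb F}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Symp}{\mathbf{Sp}}
\newcommand{\PSp}{\mathbf{PSp}}
\newcommand{\PGL}{\mathbf{PGL}}
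\newcommand{\PGU}{\mathbf{PGU}}
\newcommand{\G}{\mathbf G}
\newcommand{\Sym}{\mathrm S}
\newcommand{\ve}{\varepsilon}
\newcommand{\Kbar}{\overline K}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The classification of Cayley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected linear algebraic group is called Cayley if it is equivariantly
birational to its Lie algebra. We determine all Cayley groups over an
algebraically closed field of characteristic zero. This solves a problem of
{\sc Lemire}, {\sc Popov} and {\sc Reichstein}, who treated the simple groups.
We also determine the absolutely simple Cayley groups over every field of
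characteristic zero, answering two questions of {\sc Borovoi}. Finally, we show
that the Cayley degree of $\PSp_{2n}$ grows exponentially with $n$, answering a
question of {\sc Popov}.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

Near the identity, a Lie group can be identified with its Lie algebra in a way
that turns conjugation into the adjoint action. For an algebraic group one may
ask whether such an identification can be made by rational functions. The Cayley
transform $X\mapsto (I_n-X)(I_n+X)^{-1}$ does this for $\SO_n$. {\sc Lemire},
{\sc Popov} and {\sc Reichstein} \cite{lpr} found all simple groups over an
algebraically closed field for which it can be done. We first remove from their
theorem the assumption that the group is simple. Then, for absolutely simple
groups, we remove the assumption that the field is algebraically closed.

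Throughout, $K$ is a field of characteristic zero and $k$ is an algebraically
closed field of characteristic zero.

\subsection{Basic definitions and the main problem.}
Let $G$ be a connected linear algebraic $K$-group. It acts on itself by
conjugation and on its Lie algebra $\g$ by the adjoint representation.

\begin{defn}[\cite{lpr}]
The group $G$ is {\em Cayley} if there is a $G$-equivariant $K$-birational
isomorphism $G\dashrightarrow\g$. It is {\em stably Cayley} if $G\times\G_m^r$
is Cayley for some $r\geqslant0$. For $K=k$, the {\em Cayley degree} $\Cay(G)$
is the least degree of a dominant $G$-equivariant rational map
$G\dashrightarrow\g$.
\end{defn}

The central problem of \cite{lpr}, numbered 1.7 there, is the following.

\begin{problem}\label{problem}
Classify the Cayley groups among all connected linear algebraic groups over $k$.
\end{problem}

\subsection{Earlier work.}
Consider the groups
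\begin{equation}\label{list}
\SL_3,\quad \SO_n\ (n\geqslant3),\quad \Symp_{2n}\ (n\geqslant1),\quad
\PGL_n\ (n\geqslant2),\quad \G_2 .
\end{equation}
By \cite[Example 1.16 and Theorem 1.31]{lpr}, all of them except $\G_2$ are
Cayley over $k$, and no other simple group is. That $\G_2$ is not Cayley rests
on a theorem of {\sc Iskovskikh} \cite{isk}. The group $\G_2\times\G_m^2$ is
Cayley \cite{lpr}, and {\sc B\"ohning}, {\sc von Bothmer} and {\sc Tschinkel}
\cite[Proposition 12]{bbt} improved this to $\G_2\times\G_m$.

The stable version of Problem \ref{problem} was solved by {\sc Borovoi} and
{\sc Kunyavski\u\i}, building on their joint work \cite{bklr} with {\sc Lemire}
and {\sc Reichstein}. Their result \cite[Theorem 0.2]{bk}, combined with the
reductions in \cite[Propositions 4.2 and 4.5]{lpr}, reads as follows.

\begin{thm}[\cite{bk}, \cite{lpr}]\label{thm.bk}
A connected linear algebraic group $G$ over $k$ with radical $R$ is stably
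Cayley if and only if $G/R$ is a {\rm(}possibly empty{\rm)} direct product of
groups from \eqref{list}.
\end{thm}

This leaves Problem \ref{problem} open for groups with factors $\G_2$, such as
$\G_2\times\G_2$ and $\G_2\times\SL_2$. Over a general field, too, the known
classification is the stable one.

\begin{thm}[{\cite[Theorem 1.4]{bklr}}]\label{thm.bklr}
An absolutely simple $K$-group is stably Cayley if and only if it is a $K$-form
of a group from \eqref{list} and is not an outer form of $\PGL_n$ with
$n\geqslant4$ even.
\end{thm}

All forms of $\SO_n$ and $\Symp_{2n}$ and all inner forms of $\PGL_n$ are Cayley
\cite[Examples 1.11 and 1.16]{lpr}. {\sc Borovoi} and {\sc Dolgachev}
\cite{borovoi} settled the real reductive groups of rank at most $2$.

\subsection{Notational conventions.}
For a connected linear algebraic group $G$ we denote by $R$ its radical, by $T$
a maximal torus, by $C$ and $N$ the centralizer and normalizer of $T$, and by
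$W=N/C$ the Weyl group. The Lie algebras of $T$ and $C$ are $\lt$ and $\lc$. The
group $W$ acts faithfully on $\lt$, and we write $-1\in W$ if one of its
elements acts as $-1$.

We write $X\sim_\Gamma Y$ if there is a $\Gamma$-equivariant birational
isomorphism between $X$ and $Y$ over the ground field. In a product
$X\times\bbA^m$ the action on the second factor is always trivial.

\subsection{Main results.}
Our first theorem solves Problem \ref{problem}.

\begin{thm}\label{thm1}
A connected linear algebraic group $G$ over $k$ is Cayley if and only if both of
the following conditions hold:
\begin{enumerate}
\item[\rm(a)] $G/R$ is a direct product of groups from \eqref{list};
\item[\rm(b)] no factor of this product is $\G_2$, or $-1\notin W$, or $C\ne T$.
\end{enumerate}
\end{thm}

Thus the reductive groups that are stably Cayley but not Cayley are exactly the
groups $\G_2\times H$, where $H$ is a possibly empty direct product of groups of
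the form
\begin{equation}\label{minus}
\SO_{2n+1},\quad \SO_{4n},\quad \Symp_{2n},\quad \G_2 .
\end{equation}
Indeed, these are the groups in \eqref{list} with $-1\in W$ (recall that
$\PGL_2\simeq\SO_3$).

\begin{example}
The groups $\G_2\times\G_2$ and $\G_2\times\SL_2$ are not Cayley, whereas
$\G_2^a\times\SL_3$ is Cayley for every $a$. For $n\geqslant2$, the group
$\G_2\times\SO_n$ is Cayley if and only if $n\equiv2\pmod 4$. If $V_j$ is the
space of binary forms of degree $j$, then $\G_2\times(\SL_2\ltimes V_j)$ is
Cayley if and only if $j$ is even.
\end{example}

Our second theorem extends \cite[Theorem 1.31]{lpr} to all fields of
characteristic zero.

\begin{thm}\label{thm2}
Let $G$ be an absolutely simple $K$-group.
\begin{enumerate}
\item[\rm(a)] $G$ is Cayley if and only if it is one of the following:
\begin{enumerate}
\item[\rm(i)] a form of $\SO_n$ or of $\Symp_{2n}$;
\item[\rm(ii)] an inner form of $\PGL_n$;
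\item[\rm(iii)] an outer form of $\PGL_n$, where $n\geqslant5$ is odd;
\item[\rm(iv)] a form of $\SL_3$ whose center is the constant group $\bbZ/3\bbZ$.
\end{enumerate}
\item[\rm(b)] If $G$ is stably Cayley, then $G\times\G_m$ is Cayley.
\end{enumerate}
\end{thm}

In particular, the real groups $\PGU_n$ are Cayley for odd $n\geqslant5$, which
answers \cite[Question 1.5]{borovoi}. Part (b) answers
\cite[Question 1.4]{borovoi}: the group $G\times\G_m$ is Cayley for every
reductive $K$-group $G$ of absolute rank $2$. (Those that are not absolutely
simple are Cayley by \cite[\S3]{borovoi}.)

Our last theorem shows that a simple group can be very far from being Cayley. In
\cite{lpr2} no group with $\Cay(G)>2$ was known, and we are not aware of a later
example. {\sc Popov} \cite[Problems 2.3 and 2.4]{popov} asked whether such groups
exist, and whether the Cayley degrees of simple groups are unbounded. Both
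answers are affirmative.

\begin{thm}\label{thm3}
The following hold over $k$.
\begin{enumerate}
\item[\rm(a)] If $n\geqslant2$ and $m=\lfloor n/2\rfloor$, then
\[
\frac12\binom{2m}{m}\leqslant\Cay(\PSp_{2n})\leqslant2^{n-1}.
\]
In particular, $\Cay(\PSp_{2n})^{1/n}\to2$ as $n\to\infty$.
\item[\rm(b)] $\Cay(\mathbf F_4)\geqslant3$ and $\Cay(\mathbf E_8)\geqslant135$.
\end{enumerate}
\end{thm}

Theorem \ref{thm1} is proved in Sections \ref{sect.rank2}--\ref{sect.thm1},
Theorem \ref{thm2} in Sections \ref{sect.pgu} and \ref{sect.a2}, and Theorem
\ref{thm3} in Section \ref{sect.degree}. Stable invariants cannot give the new
negative statements in Theorems \ref{thm1} and \ref{thm2}. For the first we use
the topology of a space of valuations, and for the second a spinor norm on the
Picard group modulo $3$.

\begin{remark}
By \cite[Theorem 0.3]{bk}, a stably Cayley semisimple $K$-group is a direct
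product of Weil restrictions of forms of $\SO_4$ and of stably Cayley absolutely
simple groups. By Theorem \ref{thm2}, it is therefore Cayley if it has no factors
of type ${\sf A}_2$ or ${\sf G}_2$. We do not obtain a complete classification of
semisimple Cayley groups over non-closed fields. For example, we do not know
whether $\SL_3\times\SL_3$ is Cayley over $\bbR$.
\end{remark}

\subsection{Application to Cremona groups.}
Let $G=\G_2^a\times\SL_2^b$ with $a\geqslant1$, and put $n=2a+b$. The actions on
$T$ and on $\lt$ give two embeddings of
$W\simeq\Sym_3^a\times(\bbZ/2\bbZ)^{a+b}$ in the Cremona group $\Cr_n(k)$. By
Proposition \ref{prop.torus} below, they are not conjugate in $\Cr_n(k)$ but
become conjugate in $\Cr_{n+1}(k)$. This extends the example of {\sc Iskovskikh}
to every dimension $n\geqslant2$.

\section{\bf Preliminaries}

In this section $\Gamma$ is a finite group, and varieties are quasi-projective.

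\subsection{Restriction to Cartan subgroups.}
We use the following known criteria.

\begin{lem}\label{lem.criteria}
{\rm(a)} {\rm\cite[Lemma 3.5]{lpr}} A connected linear algebraic group over $k$
is Cayley if and only if $C\sim_N\lc$.

{\rm(b)} {\rm\cite[Corollary 6.5]{bklr}} A reductive $K$-group with a maximal
$K$-torus $T$ is Cayley if and only if $T\sim_W\lt$ over $K$.

{\rm(c)} {\rm\cite[Lemma 5.4(c)]{bklr}} An inner form of a Cayley $K$-group is
Cayley.

{\rm(d)} {\rm\cite[Lemma 2]{lpr2}} The Cayley degree of a reductive group over
$k$ is the least degree of a dominant $W$-equivariant rational map
$T\dashrightarrow\lt$.
\end{lem}

Whenever we apply (b), the $K$-group $W$ will be constant.

\subsection{Descent.}
Part (a) of the next lemma is the no-name lemma; cf.\ \cite[Lemma 2.12]{lpr}.
The other parts are standard variants of it.

\begin{lem}\label{lem.descent}
Let $\Gamma$ act faithfully on a geometrically irreducible $K$-variety $X$, and
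let $Y\to X$ be a $\Gamma$-morphism.

{\rm(a)} If $Y$ is a vector $\Gamma$-bundle of rank $m$, then there is a
birational $\Gamma$-isomorphism $Y\dashrightarrow X\times\bbA^m$ over $X$ that is
linear on the fibers.

{\rm(b)} Suppose that the generic fiber is a smooth geometrically rational curve
and carries a $\Gamma$-stable divisor of odd degree. Then
$Y\sim_\Gamma X\times\bbA^1$.

{\rm(c)} Suppose that $Y$ is a torsor under a $K$-group $H$ whose action commutes
with $\Gamma$. Assume either that $H$ is a split torus, or that $H=\PGL_2$ and
the associated $\bbP^1$-bundle satisfies the hypothesis of {\rm(b)}. Then
$Y\sim_{H\times\Gamma}H\times X$, where $H$ acts on the first factor by
translations and $\Gamma$ acts on the second.
\end{lem}

\begin{proof}
Put $E=K(X)^\Gamma$. The extension $K(X)/E$ is Galois with group $\Gamma$, so the
generic fiber descends to an $E$-variety $Y_E$. The $E$-points of $Y_E$ are the
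$\Gamma$-equivariant rational sections of $Y\to X$.

In (a), $Y_E$ is a vector space, and we choose a basis. In (b), the smooth
completion of $Y_E$ is a conic with a divisor of odd degree, hence is $\bbP^1_E$.
In (c), $Y_E$ is an $H$-torsor. It is trivial, by Hilbert's Theorem 90 in the
first case and because its conic is $\bbP^1_E$ in the second. An equivariant
rational section $s$ gives the required map $(h,x)\mapsto h\,s(x)$.
\end{proof}

\subsection{Monomial valuations.}\label{subsect.val}
Let $A=\{\pm1\}^n$ act on $k(y)=k(y_1,\dots,y_n)$ by changing the signs of the
variables. For $w\in\bbR^n$, the {\em monomial valuation} $v_w$ of $k(y)$ is
defined on non-zero polynomials by
\[
\textstyle v_w\bigl(\sum_\nu c_\nu y^\nu\bigr)
=\min\{\nu_1w_1+\dots+\nu_nw_n\mid c_\nu\ne0\}.
\]
For fixed $g\in k(y)^*$, the function $w\mapsto v_w(g)$ is continuous.

The matrix of leading exponents in the next proof goes back to {\sc Reichstein}
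and {\sc Youssin} \cite{ry}. For a related topological invariant of abelian group
actions, see {\sc Esser} \cite{esser}.

\begin{lem}\label{lem.monomial}
Let $f_1,\dots,f_n\in k(y)^*$ be such that each $f_i/y_i$ is $A$-invariant.
Define a continuous map $\Phi\colon\bbR^n\to\bbR^n$ by
\[
\Phi(w)=\bigl(v_w(f_1),\dots,v_w(f_n)\bigr).
\]
Then $f_1,\dots,f_n$ are algebraically independent over $k$, and
\begin{equation}\label{e.monomial}
v_w\bigl(P(f_1,\dots,f_n)\bigr)=v_{\Phi(w)}(P)
\end{equation}
for every non-zero polynomial $P$ and every $w\in\bbR^n$.
\end{lem}

\begin{proof}
Suppose first that $w_1,\dots,w_n$ are linearly independent over $\bbQ$. Since
$f_i/y_i\in k(y_1^2,\dots,y_n^2)$, we have $v_w(f_i)=\sum_jm_{ij}w_j$ for an
integer matrix $(m_{ij})$ congruent to the identity modulo $2$. Its determinant
is odd, so the numbers $v_w(f_i)$ are linearly independent over $\bbQ$. Hence
distinct monomials in $f_1,\dots,f_n$ have distinct values. This proves the
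algebraic independence, and it proves \eqref{e.monomial} for such $w$. These $w$
are dense in $\bbR^n$, and both sides of \eqref{e.monomial} are continuous.
\end{proof}

A Weyl group of type ${\sf B}_n$, ${\sf C}_n$, ${\sf D}_{2m}$ or ${\sf G}_2$
contains a subgroup that acts on $\lt$ as the group of all sign changes of
suitable linear coordinates. Indeed, in each case $\lt^*$ has a basis of mutually
orthogonal roots, and we take the group generated by the corresponding
reflections. In type ${\sf D}_{2m}$ these roots are $e_{2i-1}\pm e_{2i}$.

\section{\bf Tori of rank two}\label{sect.rank2}

\subsection{Unitary tori.}\label{subsect.unitary}
Let $d\in K^*$ and $L=K[s]/(s^2-d)$. We write $\sqrt d$ for the class of $s$, and
$\chi_d\colon\Gal(\Kbar/K)\to\{\pm1\}$ for the character defined by $L$. Let $U$
be the one-dimensional torus of elements of norm $1$ in $L$, and let
$\el=K\sqrt d$ be its Lie algebra. The map $x\mapsto(1-x)/(1+x)$ is a birational
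isomorphism $U\dashrightarrow\el$ that turns inversion into multiplication by
$-1$.

Let $\SU_n(d)$ and $\PGU_n(d)$ be the special and the projective unitary group of
the standard hermitian form on $L^n$. If $d$ is a square, they are $\SL_n$ and
$\PGL_n$, and $U=\G_m$. For $n\geqslant3$, every $K$-form of $\SL_n$
(respectively, $\PGL_n$) is an inner form of $\SU_n(d)$ (respectively,
$\PGU_n(d)$) for some $d$, unique modulo squares. The diagonal maximal tori of
$\PGU_n(d)$ and $\SU_3(d)$ are
\[
T_n^{\rm ad}=U^n/U\qquad\text{and}\qquad
T^{\rm sc}=\{x\in U^3\mid x_1x_2x_3=1\}.
\]
The Weyl groups are the constant groups $\Sym_n$ and $\Sym_3$, permuting the
coordinates.

\subsection{Adding one variable.}
Let $D=\Sym_3\times\langle\ve\rangle$, where $\ve$ has order $2$ and acts on
$U^3$, $T_3^{\rm ad}$ and $T^{\rm sc}$ by inversion. For $d=1$, the $D$-variety
$T^{\rm sc}$ is the split maximal torus of $\G_2$ with its Weyl group action. Over
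$k$, the following proposition is due to {\sc B\"ohning}, {\sc von Bothmer} and
{\sc Tschinkel} \cite[Proposition 12]{bbt}. We give a proof that applies to all
$K$ and $d$.

\begin{prop}\label{prop.one}
If $T$ is $T_3^{\rm ad}$ or $T^{\rm sc}$, then
$T\times\bbA^1\sim_D\Lie(T)\times\bbA^1$ over $K$.
\end{prop}

\begin{proof}
The generic fiber of $U^3\to T_3^{\rm ad}$ is geometrically isomorphic to $\G_m$.
The $D$-stable subvariety $T^{\rm sc}\subset U^3$ cuts out a divisor of degree $3$
on it. The map $\el^3\to\Lie(T_3^{\rm ad})$ is a vector $D$-bundle of rank $1$,
and $D$ acts faithfully on both bases. Lemma \ref{lem.descent}(a),(b) gives
\[
T_3^{\rm ad}\times\bbA^1\sim_DU^3\sim_D\el^3\sim_D
\Lie(T_3^{\rm ad})\times\bbA^1 .
\]
The isomorphism of tori
\[
T_3^{\rm ad}\longrightarrow T^{\rm sc},\qquad
[x_1,x_2,x_3]\mapsto(x_2/x_3,\ x_3/x_1,\ x_1/x_2),
\]
and its differential are equivariant up to the automorphism of $D$ that fixes
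$\ve$ and multiplies each transposition by $\ve$. So the statement for
$T^{\rm sc}$ follows.
\end{proof}

\section{\bf The groups $\G_2\times H$}\label{sect.g2}

In this section and the next the ground field is $k$.

\subsection{Invariant valuations on the torus of $\G_2$.}
Let $T_0=\{x_1x_2x_3=1\}\subset\G_m^3$ be the maximal torus of $\G_2$, and let
$\sigma\in D$ be a $3$-cycle. Put
\[
z_i=\frac{1-x_i}{1+x_i},\qquad a=z_1+z_2,\qquad b=z_1-z_2 .
\]
Then $k(T_0)=k(a,b)$, and the relation $x_1x_2x_3=1$ gives
\begin{equation}\label{e.z3}
z_3=-\frac{a}{1+z_1z_2},\qquad
z_2-z_3=\frac{\frac12(3a-b)+z_1z_2^2}{1+z_1z_2},\qquad
z_1z_2=\frac{a^2-b^2}{4}.
\end{equation}

\begin{lem}\label{lem.ray}
Let $v$ be the monomial valuation of $k(a,b)$ with $v(a)=\alpha$ and
$v(b)=\beta$. If $v$ is $\sigma$-invariant, then $\alpha=\beta\geqslant0$.
\end{lem}

\begin{proof}
Put $\mu=\min(\alpha,\beta)$. Then $v(z_1)=v(z_2)=\mu$ and
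$v(1+z_1z_2)=\min(0,2\mu)$. By invariance and \eqref{e.z3},
\[
\mu=v(z_3)=\alpha-\min(0,2\mu).
\]
If $\mu<0$, this gives $\alpha=3\mu<\mu$, which is impossible. So
$\alpha=\mu\geqslant0$. The numerator of $z_2-z_3$ in \eqref{e.z3} involves both
of the monomials $a$ and $b$, and its other terms are cubic. Hence
$v(z_2-z_3)=\mu$. By invariance, $\beta=v(z_1-z_2)=\mu$.
\end{proof}

\subsection{The obstruction.}

\begin{prop}\label{prop.negative}
If $H$ is a direct product of groups from \eqref{minus}, then $G=\G_2\times H$ is
not Cayley.
\end{prop}

\begin{proof}
Let $n$ be the rank of $G$. Write $T=T_0\times T_H$, $\lt=\lt_0\oplus\lt_H$ and
$W=D\times W_H$.

{\it Step $1$.} We choose coordinates. Let $\xi_1,\xi_2,\xi_3$ be the standard
linear functions on $\lt_0$, with sum zero. Put
\[
y_1=\xi_1+\xi_2,\qquad y_2=\xi_1-\xi_2,\qquad f_1=a,\qquad f_2=b .
\]
The group $A_0=\langle(1\,2),\ve\rangle\subset D$ acts on $y_1,y_2$ by all four
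sign changes, and it acts on $f_1,f_2$ by the same characters. In particular,
$T_0\sim_{A_0}\lt_0$.

Do the same for each factor $\G_2$ of $H$. Every other factor of $H$ is Cayley,
and its Weyl group contains a full group of sign changes (Subsection
\ref{subsect.val}). We obtain a subgroup $A_H\subset W_H$, linear coordinates
$y_3,\dots,y_n$ on $\lt_H$ on which $A_H$ acts by all sign changes, and
generators $f_3,\dots,f_n$ of the field $k(T_H)$ on which $A_H$ acts by the same
characters. Put $A=A_0\times A_H$.

{\it Step $2$.} Suppose that $G$ is Cayley. By Lemma \ref{lem.criteria}(b) we may
identify the fields $k(\lt)$ and $k(T)$ together with their $W$-actions. Thus
\[
k(y_1,\dots,y_n)=k(f_1,\dots,f_n),
\]
and Lemma \ref{lem.monomial} applies. It says that $v_w$ is also the monomial
valuation in the variables $f_i$ with weights $\Phi(w)$. So $\Phi(w)$ determines
$v_w$, and hence $w$. Therefore $\Phi$ is injective.

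{\it Step $3$.} Let $\Pi\subset\bbR^n$ be the hyperplane $w_1=w_2$. The element
$\sigma$ acts linearly on the span of $y_1,y_2$ and fixes $y_3,\dots,y_n$. Hence
$v_w$ is $\sigma$-invariant for every $w\in\Pi$, and so is its restriction to the
$\sigma$-stable subfield $k(f_1,f_2)=k(T_0)$. By Lemma \ref{lem.ray},
\[
\Phi(\Pi)\subset\{w\in\Pi\mid w_1\geqslant0\}.
\]
On the other hand, $\Phi|_\Pi\colon\Pi\to\Pi$ is continuous and injective, so its
image is open in $\Pi$ by invariance of domain. This image contains $\Phi(0)=0$,
a contradiction.
\end{proof}

\begin{remark}
For trivial $H$ we recover the theorem of {\sc Iskovskikh} \cite{isk}, which was
not used above. In that case our argument is close to the one given by
{\sc Hassett}, {\sc Kresch} and {\sc Tschinkel} \cite{hkt}. They count the curves
that are fixed by $\ve$ and carry a faithful action of $\Sym_3$, and find two for
$\lt_0$ and one for $T_0$. These curves correspond to the two rays of the line
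$\Pi$ and to the single ray of Lemma \ref{lem.ray}.
\end{remark}

\section{\bf Proof of Theorem \ref{thm1}}\label{sect.thm1}

By Theorem \ref{thm.bk}, condition (a) of Theorem \ref{thm1} is necessary. We
assume it throughout this section, and show that $G$ is Cayley if and only if (b)
holds.

\subsection{The maximal torus.}

\begin{prop}\label{prop.torus}
{\rm(a)} We have $T\times\bbA^1\sim_W\lt\times\bbA^1$.

{\rm(b)} We have $T\sim_W\lt$ if and only if $G/R$ has no factor $\G_2$ or
$-1\notin W$.
\end{prop}

\begin{proof}
Replacing $G$ by a Levi subgroup containing $T$ changes neither the $W$-variety
$T$ nor $G/R$. So let $G$ be reductive. Then $R$ is a central torus, say of
dimension $r$. Write $G/R=G_1\times\dots\times G_s$ with $G_i$ from \eqref{list},
and define $T_i$, $\lt_i$, $W_i$ accordingly. By Lemma \ref{lem.descent}(c),
applied to $T\to T/R$, and by complete reducibility of $\lt$,
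\begin{equation}\label{e.split}
\textstyle T\sim_W\prod_iT_i\times\bbA^r,\qquad
\lt\simeq\prod_i\lt_i\times\bbA^r .
\end{equation}

If $G_i\neq\G_2$, then $G_i$ is Cayley and $T_i\sim_{W_i}\lt_i$. Together with
Proposition \ref{prop.one}, this gives
$T_i\times\bbA^1\sim_{W_i}\lt_i\times\bbA^1$ for every $i$. Using the same factor
$\bbA^1$ for one index after another, we get
\begin{equation}\label{e.successive}
\textstyle\bigl(\prod_{i\in J}T_i\bigr)\times\bbA^1\sim_W
\bigl(\prod_{i\in J}\lt_i\bigr)\times\bbA^1
\quad\text{for every }J\subset\{1,\dots,s\}.
\end{equation}
Part (a) follows from \eqref{e.split} and \eqref{e.successive}. We also see that
$T\sim_W\lt$ if $r>0$, or if no $G_i$ is $\G_2$.

Suppose that $r=0$ and $-1\notin W$, say $-1\notin W_1$. Then $G_1\ne\G_2$. Since
$W_1$ is a finite group preserving a lattice, it contains no non-trivial scalars,
and so acts faithfully on $\bbP(\lt_1)$. Lemma \ref{lem.descent}(a), applied to
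the tautological line bundle, gives
\[
T_1\sim_{W_1}\lt_1\sim_{W_1}\bbP(\lt_1)\times\bbA^1 .
\]
Now \eqref{e.successive} yields
\[
\textstyle T\sim_W\bbP(\lt_1)\times\bbA^1\times\prod_{i>1}T_i
\sim_W\bbP(\lt_1)\times\bbA^1\times\prod_{i>1}\lt_i\sim_W\lt .
\]

Finally, suppose that $-1\in W$ and some $G_i$ is $\G_2$. Then $r=0$ and every
$G_i$ is in \eqref{minus}. By Proposition \ref{prop.negative} and Lemma
\ref{lem.criteria}(b), $T\not\sim_W\lt$.
\end{proof}

\subsection{The Cartan subgroup.}
If $C=T$, then $\lc=\lt$, and $N$ acts on both through $W$. In this case Theorem
\ref{thm1} follows from Lemma \ref{lem.criteria}(a) and Proposition
\ref{prop.torus}(b). The next proposition completes the proof.

\begin{prop}
If $C\ne T$, then $G$ is Cayley.
\end{prop}

\begin{proof}
We have $C=T\times C_u$, where $C_u$ is connected and unipotent
\cite[12.1]{borel}. Both factors are $N$-stable. Let $\lu=\Lie(C_u)$. The
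logarithm $C_u\to\lu$ is an $N$-isomorphism of varieties, so
$C\simeq T\times\lu$ and $\lc=\lt\times\lu$ as $N$-varieties.

The Lie algebra $\lu$ is nilpotent and non-zero, hence
$\overline\lu=\lu/[\lu,\lu]\ne0$. The group $C$ acts trivially on
$\overline\lu$, which is therefore a $W$-module. Apply Lemma
\ref{lem.descent}(a) to $T\times\overline\lu\to T$. It gives a non-zero
$W$-invariant rational function $\lambda(t,\overline x)$ that is linear in
$\overline x$. The map
\[
T\times\lu\dashrightarrow T\times\bbA^1\times\bbP(\lu),\qquad
(t,x)\mapsto\bigl(t,\lambda(t,\overline x),[x]\bigr),
\]
is $N$-equivariant. It is birational, because over a general point $(t,[x])$ it
is a linear isomorphism from the line $kx$ to $\bbA^1$. The same construction
applies with $\lt$ in place of $T$. By Proposition \ref{prop.torus}(a),
\[
C\sim_NT\times\bbA^1\times\bbP(\lu)\sim_N\lt\times\bbA^1\times\bbP(\lu)\sim_N\lc .
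\]
So $G$ is Cayley by Lemma \ref{lem.criteria}(a).
\end{proof}

\section{\bf Outer forms of $\PGL_n$}\label{sect.pgu}

We return to an arbitrary field $K$ of characteristic zero and to the notation of
Subsection \ref{subsect.unitary}.

\subsection{Points on the projective line.}\label{subsect.line}
Identify $\bbP^1$ with the projective line of the $K$-vector space $L$. The torus
$R_{L/K}\G_m/\G_m$ acts on it by multiplication and is isomorphic to $U$ via
$y\mapsto y/\bar y$. This embeds $U$ in $\PGL_2$ as the pointwise stabilizer of
two geometric points $q,\bar q$, which the Galois group permutes through
$\chi_d$. The action of $U$ on their complement is simply transitive, and the
complement contains the $K$-point $[1]$. Similarly, the group of translations
$\G_a\subset\PGL_2$ acts simply transitively on $\bbA^1\subset\bbP^1$, and
$\Lie(T_n^{\rm ad})\simeq\bbA^n/\G_a$. Hence, as fields with $\Sym_n$-action,
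\begin{equation}\label{e.quotients}
K(T_n^{\rm ad})\simeq K\bigl((\bbP^1)^n\bigr)^U,\qquad
K\bigl(\Lie(T_n^{\rm ad})\bigr)\simeq K\bigl((\bbP^1)^n\bigr)^{\G_a}.
\end{equation}

\subsection{The case of odd $n\geqslant5$.}
We compare the two quotients over the moduli space $M_{0,n}$ of $n$ ordered
points on $\bbP^1$. The parity condition is familiar from the theorem of
{\sc Florence} and {\sc Reichstein} \cite{fr} that all forms of
$\overline M_{0,n}$ are rational for odd $n$.

\begin{prop}\label{prop.pgu}
If $n\geqslant5$ is odd, then every $K$-form of $\PGL_n$ is Cayley.
\end{prop}

\begin{proof}
Let $Y\subset(\bbP^1)^n$ be the variety of $n$-tuples of distinct points. It is a
$\PGL_2$-torsor over $M=M_{0,n}$, and the actions of $\PGL_2$ and $\Sym_n$
commute. The $3$-cycle $(1\,2\,3)$ changes the cross-ratio of the first four
points. So the kernel of the action of $\Sym_n$ on $M$ does not contain the
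alternating group. Since $n\geqslant5$, this kernel is trivial.

The associated $\bbP^1$-bundle $(Y\times\bbP^1)/\PGL_2\to M$ has $n$ tautological
sections. Their sum is an $\Sym_n$-stable divisor of odd degree. By Lemma
\ref{lem.descent}(c),
\[
Y\sim_{\PGL_2\times\Sym_n}\PGL_2\times M .
\]

Let $H$ be $U$ or $\G_a$, and let $B\subset\PGL_2$ be the stabilizer of a
$K$-point of the open $H$-orbit in $\bbP^1$. Multiplication $H\times B\to\PGL_2$
is an open embedding, and $B\simeq\G_a\rtimes\G_m$. So $H\backslash\PGL_2$ is a
$K$-rational surface. It now follows from \eqref{e.quotients} that
\[
T_n^{\rm ad}\sim_{\Sym_n}M\times\bbA^2\sim_{\Sym_n}\Lie(T_n^{\rm ad}).
\]
Apply Lemma \ref{lem.criteria}(b),(c).
\end{proof}

\section{\bf Forms of $\SL_3$ and $\PGL_3$}\label{sect.a2}

For $K=\bbR$, the negative results of this section were proved by
{\sc Dolgachev} \cite[Appendix A]{borovoi} using the classification of elementary
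links. We use instead an invariant that can be computed over any field.

\subsection{An invariant of $\Sym_3$-surfaces.}
Let $V$ be a finite-dimensional vector space over $\bbF_3$ with a non-degenerate
symmetric bilinear form $\langle\ ,\ \rangle$. The {\em spinor norm} is the
homomorphism
\[
\theta\colon{\rm O}(V)\longrightarrow\bbF_3^*=\{\pm1\}
\]
that sends the reflection in an anisotropic vector $e$ to $\langle e,e\rangle$;
see \cite[\S55]{omeara}. It is multiplicative with respect to orthogonal direct
sums.

Let $X$ be a smooth projective geometrically rational $K$-surface with a faithful
action of $\Sym_3$. Equip the lattice $\Pic(X_{\Kbar})^{\Sym_3}$ with the
{\em negative} of the intersection form. Let $V(X)$ be the quotient of
$\Pic(X_{\Kbar})^{\Sym_3}\otimes\bbF_3$ by the radical of this form.

Put $\Fix(X)=X(\Kbar)^{\Sym_3}$. At a point of $\Fix(X)$ the tangent
representation of $\Sym_3$ is faithful and two-dimensional, hence irreducible. In
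particular, $\Fix(X)$ is finite. The Galois group acts on $V(X)$ by isometries and
on $\Fix(X)$ by permutations. Define a character
$\eta_X\colon\Gal(\Kbar/K)\to\{\pm1\}$ by
\[
\eta_X(g)=\theta\bigl(g|_{V(X)}\bigr)\cdot\sign\bigl(g|_{\Fix(X)}\bigr).
\]

\begin{prop}\label{prop.eta}
If $X$ and $X'$ are two such surfaces and $X\sim_{\Sym_3}X'$ over $K$, then
$\eta_X=\eta_{X'}$.
\end{prop}

\begin{proof}
An equivariant birational map of smooth projective surfaces is a composition of
equivariant blowups and their inverses. So we may assume that $X'$ is the blowup
of $X$ in a finite set $Z\subset X(\Kbar)$ that is stable under $\Sym_3$ and under
the Galois group.

Let $Z_j$ be the set of $\Sym_3$-orbits of size $j$ in $Z$, for $j=1,2,3,6$. For
an orbit $O$, let $e_O$ be the sum of the exceptional curves over $O$. There is a
Galois-equivariant orthogonal decomposition
\[
\textstyle\Pic(X'_{\Kbar})^{\Sym_3}=\Pic(X_{\Kbar})^{\Sym_3}\oplus
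\bigoplus_O\bbZ e_O,\qquad\langle e_O,e_O\rangle=|O| .
\]
Modulo $3$, the orbits of size $3$ and $6$ contribute only to the radical. Hence
\[
V(X')=V(X)\oplus\bbF_3[Z_1]\oplus\bbF_3[Z_2].
\]
For $j=1,2$, the transposition of $O,O'\in Z_j$ acts on $\bbF_3[Z_j]$ as the
reflection in $e_O-e_{O'}$. Its spinor norm is $2j\in\bbF_3^*$, which is $-1$ for
$j=1$ and $1$ for $j=2$. Therefore
\[
\theta\bigl(g|_{V(X')}\bigr)=\theta\bigl(g|_{V(X)}\bigr)\cdot\sign(g|_{Z_1}).
\]
The exceptional curve over a fixed point contains no fixed points, because the
tangent representation is irreducible. So $\Fix(X')=\Fix(X)\setminus Z_1$, and the
second factor of $\eta$ is also multiplied by $\sign(g|_{Z_1})$.
\end{proof}

\subsection{Computing the invariant.}

\begin{prop}\label{prop.a2}
{\rm(a)} $\PGU_3(d)$ is Cayley if and only if $d$ is a square in $K$.

{\rm(b)} $\SU_3(d)$ is Cayley if and only if $-3d$ is a square in $K$.
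\end{prop}

\begin{proof}
The ``if'' parts are known. The group $\PGL_3$ is Cayley over $K$ by
\cite[Example 1.11]{lpr}. The group $\SU_3(-3)$ is Cayley over $\bbQ$ by
\cite[Theorem 4.3]{borovoi}, and hence over $K$.

For either group, $\lt$ has the projective model $\bbP(\lt\oplus K)$. It has one
fixed point, and the Galois action on its Picard group is trivial. So its
invariant $\eta$ is trivial. By Lemma \ref{lem.criteria}(b) and Proposition
\ref{prop.eta}, it suffices to find models of $T_3^{\rm ad}$ and $T^{\rm sc}$ with
invariants $\chi_d$ and $\chi_{-3d}$, respectively.

(a) We use Subsection \ref{subsect.line}. For a triple $p$ of distinct points of
$\bbP^1$, let $g_p\in\PGL_2$ be the element that sends $p$ to $(0,1,\infty)$. The
formula $p\mapsto(g_pq,\,g_p\bar q)$ defines a dominant $K$-morphism to
$X=R_{L/K}\bbP^1$ whose non-empty fibers are the $U$-orbits. It is equivariant if
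$\Sym_3$ acts on $X_{\Kbar}=\bbP^1\times\bbP^1$ diagonally, through the subgroup
of $\PGL_2(K)$ permuting $0,1,\infty$. By \eqref{e.quotients}, $X$ is a model of
$T_3^{\rm ad}$.

Here $\Fix(X)$ is empty. The classes $h_1,h_2$ of the two rulings are
$\Sym_3$-invariant and form a basis of $V(X)$. An element $g$ with $\chi_d(g)=1$
acts trivially on $V(X)$. An element with $\chi_d(g)=-1$ interchanges $h_1$ and
$h_2$, so it acts as the reflection in $h_1-h_2$. Since
$\langle h_1-h_2,h_1-h_2\rangle=2=-1$ in $\bbF_3$, we get $\eta_X=\chi_d$.

(b) We use a twisted form of the quadric in \cite[\S5]{lpr2}. The substitution
$x_i=(\sqrt d\,u_i-1)/(\sqrt d\,u_i+1)$ shows that the smooth quadric
\[
X\colon\quad d\,(u_1u_2+u_2u_3+u_3u_1)+u_0^2=0
\]
in $\bbP^3$, with $\Sym_3$ permuting $u_1,u_2,u_3$, is a model of $T^{\rm sc}$. A
transposition is an isometry of determinant $-1$, so it interchanges the two
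rulings. Hence $\Pic(X_{\Kbar})^{\Sym_3}$ is generated by the hyperplane class,
and the Galois group acts trivially on $V(X)$. The set $\Fix(X)$ consists of the
two points given by $u_1=u_2=u_3$ and $u_0^2=-3d\,u_1^2$. Therefore
$\eta_X=\chi_{-3d}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}.}
(a) We go through the groups allowed by Theorem \ref{thm.bklr}. Those in (i) and
(ii) are Cayley by \cite[Examples 1.11 and 1.16]{lpr}, and those in (iii) by
Proposition \ref{prop.pgu}. A form of $\G_2$ is not Cayley even over $\Kbar$, by
Proposition \ref{prop.negative}.

There remain the outer forms of $\PGL_3$ and the forms of $\SL_3$. By Lemma
\ref{lem.criteria}(c) and Proposition \ref{prop.a2}, the former are not Cayley,
and an inner form of $\SU_3(d)$ is Cayley exactly when $-3d$ is a square. The
Galois group acts on the center of such a form through
$\chi_{-3}\chi_d=\chi_{-3d}$. So this condition means that the center is constant.

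(b) By (a), we need only consider forms of $\SL_3$, $\PGL_3$ and $\G_2$. For these
the claim follows from Proposition \ref{prop.one} and Lemma
\ref{lem.criteria}(b),(c). \qed

\section{\bf The Cayley degree}\label{sect.degree}

We work over $k$. Both lower bounds in Theorem \ref{thm3} rest on Lemma
\ref{lem.monomial} and on a standard fact: a real-valued valuation of a field has
at most $\delta$ real-valued extensions to a field extension of degree $\delta$.

\subsection{Proof of Theorem \ref{thm3}(a).}
The maximal torus of $\PSp_{2n}$ is $T=\G_m^n/\{\pm1\}$. The Weyl group
$W=A\rtimes\Sym_n$ inverts and permutes the coordinates $x_i$, and it acts on
$\lt=k^n$ by signed permutations. Squaring the coordinates is a $W$-equivariant
isogeny $T\to\G_m^n$ of degree $2^{n-1}$. Composing it with the Cayley transform
in each coordinate and using Lemma \ref{lem.criteria}(d), we get the upper bound.

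For the lower bound, put $y_i=(1-x_i)/(1+x_i)$. Then $W$ acts on $y_1,\dots,y_n$
by signed permutations, and $k(T)$ is the subfield of $k(y)$ fixed by the
involution
\[
\tau\colon(y_1,\dots,y_n)\mapsto(y_1^{-1},\dots,y_n^{-1}).
\]
Let $(f_1,\dots,f_n)\colon T\dashrightarrow\lt$ be a dominant $W$-equivariant map
of degree $\delta$. The $f_i$ satisfy the hypothesis of Lemma \ref{lem.monomial},
and $[k(y):k(f_1,\dots,f_n)]=2\delta$. Since the $f_i$ are fixed by $\tau$ and are
permuted by $\Sym_n$ in the same way as the $y_i$, we have
\[
\Phi(-w)=\Phi(w),\qquad\Phi(\pi w)=\pi\,\Phi(w)\quad(\pi\in\Sym_n).
\]

Let $w$ be the vector with $m$ coordinates $1$, followed by $m$ coordinates $-1$,
followed by a zero if $n$ is odd. The permutations $\pi\in\Sym_{2m}$ with
$\pi w=\pm w$ act transitively on $\{1,\dots,2m\}$, and they all fix $\Phi(w)$. So
the first $2m$ coordinates of $\Phi(w)$ are equal. Consequently
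$\Phi(\pi w)=\Phi(w)$ for {\em every} $\pi\in\Sym_{2m}$.

By \eqref{e.monomial}, the $\binom{2m}{m}$ distinct valuations $v_{\pi w}$ have
the same restriction to $k(f_1,\dots,f_n)$. Hence $2\delta\geqslant\binom{2m}{m}$,
and Lemma \ref{lem.criteria}(d) completes the proof. \qed

\subsection{Points with irreducible stabilizer.}

\begin{prop}\label{prop.orbit}
Let $G$ be reductive of rank $n$, and let $W_t$ be the stabilizer in $W$ of a
point $t\in T$. Suppose that $W_t$ acts irreducibly on $\lt$ and contains the
group $A$ of all sign changes of some linear coordinates $y_1,\dots,y_n$ on $\lt$.
Then $\Cay(G)\geqslant[W:W_t]$.
\end{prop}

\begin{proof}
Let $\psi\colon T\dashrightarrow\lt$ be dominant and $W$-equivariant. Let $\ord_t$
be the valuation of $k(T)$ given by the order of vanishing at $t$. Translation by
$t$ identifies the tangent space at $t$ with $\lt$ as a $W_t$-module. So every
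$g\in k(T)^*$ has an initial form in $k(\lt)=k(y)$, which is homogeneous of degree
$\ord_t(g)$. Taking initial forms commutes with $W_t$.

For each integer $j$, the linear forms $\ell\in\lt^*$ with
$\ord_t(\psi^*\ell)\geqslant j$ form a $W_t$-submodule. By irreducibility,
$\ord_t(\psi^*\ell)$ has the same value $c$ for all $\ell\ne0$. Let $f_i$ be the
initial form of $\psi^*y_i$. Then $f_i/y_i$ is $A$-invariant. Hence $c$ is odd,
and $f_1,\dots,f_n$ are algebraically independent by Lemma \ref{lem.monomial}.

It follows that $\ord_t(\psi^*P)=jc$ for every non-zero homogeneous polynomial $P$
of degree $j$. Since $c\ne0$, for a non-zero polynomial $P$ with homogeneous
components $P_j$ we get
\[
\ord_t(\psi^*P)=\min\{jc\mid P_j\ne0\}.
\]
The right-hand side is unchanged when an element of $W$ is applied to $P$. As
$\psi$ is equivariant, the $[W:W_t]$ distinct valuations $\ord_{t'}$, $t'\in Wt$,
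all have the same restriction to $\psi^*k(\lt)$. So $\deg\psi\geqslant[W:W_t]$,
and we apply Lemma \ref{lem.criteria}(d).
\end{proof}

\subsection{Proof of Theorem \ref{thm3}(b).}
The maximal tori of $\mathbf F_4$ and $\mathbf E_8$ contain elements $t$ of order
$2$ with centralizers of types ${\sf B}_4$ and ${\sf D}_8$, respectively. Both
groups are simply connected, so these centralizers are connected
\cite{steinberg}, and $W_t$ is $W({\sf B}_4)$ or $W({\sf D}_8)$. These groups act
irreducibly on $\lt$ and contain full groups of sign changes (Subsection
\ref{subsect.val}). Their indices are
\[
[W({\sf F}_4):W({\sf B}_4)]=\frac{1152}{384}=3,\qquad
[W({\sf E}_8):W({\sf D}_8)]=\frac{696729600}{5160960}=135 .
\]
Apply Proposition \ref{prop.orbit}. \qed

\begin{thebibliography}{BKLR}

\bibitem[BBT]{bbt} C.~B\"ohning, H.-C.~Graf von Bothmer, Yu.~Tschinkel,
{\em Equivariant birational geometry of cubic fourfolds and derived categories},
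with an appendix by B.~Hassett, arXiv:2303.17678.

\bibitem[B]{borel} A.~Borel, {\em Linear Algebraic Groups}, 2nd ed., Graduate
Texts in Math. {\bf 126}, Springer, 1991.

\bibitem[Bo]{borovoi} M.~Borovoi, {\em Real reductive Cayley groups of rank $1$
and $2$}, with an appendix by I.~Dolgachev, J. Algebra {\bf 436} (2015), 35--60;
arXiv:1212.1065.

\bibitem[BK]{bk} M.~Borovoi, B.~Kunyavski\u\i, {\em Stably Cayley semisimple
groups}, Doc. Math., Extra Volume: Alexander S. Merkurjev's Sixtieth Birthday
(2015), 85--112; arXiv:1401.5774.

\bibitem[BKLR]{bklr} M.~Borovoi, B.~Kunyavski\u\i, N.~Lemire, Z.~Reichstein,
{\em Stably Cayley groups in characteristic zero}, Int. Math. Res. Not. (2014),
no.~19, 5340--5397; arXiv:1207.1329.

\bibitem[E]{esser} L.~Esser, {\em The dual complex of a $G$-variety}, 2024.

\bibitem[FR]{fr} M.~Florence, Z.~Reichstein, {\em The rationality problem for
forms of $\overline M_{0,n}$}, Bull. London Math. Soc. {\bf 50} (2018), 148--158;
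arXiv:1709.05698.

\bibitem[HKT]{hkt} B.~Hassett, A.~Kresch, Yu.~Tschinkel, {\em Symbols and
equivariant birational geometry in small dimensions}, in: Rationality of
Varieties, Progr. Math. {\bf 342}, Birkh\"auser, 2021, 201--236.

\bibitem[I]{isk} V.~A.~Iskovskikh, {\em Two non-conjugate embeddings of
$S_3\times\bbZ_2$ into the Cremona group II}, Adv. Stud. Pure Math. {\bf 50}
(2008), 251--267.

\bibitem[LPR1]{lpr} N.~Lemire, V.~L.~Popov, Z.~Reichstein, {\em Cayley groups},
J. Amer. Math. Soc. {\bf 19} (2006), 921--967; arXiv:math/0409004.

\bibitem[LPR2]{lpr2} N.~Lemire, V.~L.~Popov, Z.~Reichstein, {\em On the Cayley
degree of an algebraic group}, arXiv:math/0608473.

\bibitem[O]{omeara} O.~T.~O'Meara, {\em Introduction to Quadratic Forms},
Springer, 1963.

\bibitem[P]{popov} V.~L.~Popov, {\em Problems for the problem session of the
workshop ``Affine Algebraic Geometry'', Oberwolfach, January 7--14, 2007},
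arXiv:math/0702533.

\bibitem[RY]{ry} Z.~Reichstein, B.~Youssin, {\em A birational invariant for
algebraic group actions}, Pacific J. Math. {\bf 204} (2002), 223--246.

\bibitem[S]{steinberg} R.~Steinberg, {\em Torsion in reductive groups}, Adv.
Math. {\bf 15} (1975), 63--92.

\end{thebibliography}

\end{document}
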